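\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
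\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Dt}{\mathcal{D}(n)}
\newcommand{\Dtt}{\widetilde{\mathcal{D}(n)}}
\newcommand{\Mo}{\mathcal{M}(2n)}
\newcommand{\Mt}{\widetilde{\mathcal{M}(2n)}}
\newcommand{\lf}{\ell^2_f}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The topological type of the moduli spaces of Delzant polytopes]{The topological type of the moduli spaces of Delzant polytopes and symplectic toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine up to homeomorphism the space $\mathcal{D}(n)$ of $n$-dimensional Delzant polytopes and its quotient by unimodular equivalence, that is, the two moduli spaces of symplectic toric manifolds of dimension $2n$. Pelayo and Santos proved that both are path-connected and asked whether $\mathcal{D}(n)$ is simply connected for $n\geq 3$. We show that for every $n\geq 2$ it is homeomorphic to the space $\ell^2_f$ of finitely supported sequences in Hilbert space. In particular it is contractible and locally contractible. The quotient is homeomorphic to the product of $\ell^2_f$ with the moduli space of flat $n$-tori. It is always simply connected, it has the rational cohomology of $\GL(n,\Z)$, and it is contractible if and only if $n\leq 4$. For the last statement we prove that the moduli space of flat $4$-tori is contractible.
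\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{What is new}

A \emph{Delzant polytope} is a full-dimensional polytope in $\R^n$ whose normal fan is unimodular: every maximal cone is generated by a basis of the dual lattice. Let $\Dt$ be the space of these polytopes with the Hausdorff distance, and let $\Dtt$ be its quotient by $\AGL(n,\Z)=\R^n\rtimes \GL(n,\Z)$. This paper identifies both topological spaces. The answer involves the normed space
\[
\lf:=\big\{x\in \ell^2 \,\big|\, x_i=0 \text{ for all but finitely many } i\big\}
\]
and the moduli space of flat $n$-tori
\[
\FF(n):={\rm O}(n)\backslash \GL(n,\R)/\GL(n,\Z).
\]
For every $n\geq 2$ we prove that:
\begin{itemize}
\item $\Dt$ is homeomorphic to $\lf$.
\item $\Dtt$ is homeomorphic to $\FF(n)\times\lf$, and it is contractible if and only if $n\leq 4$.
\end{itemize}
Since $\DD(1)\cong\R^2$ and $\widetilde{\DD(1)}\cong\R$, we assume $n\geq 2$ throughout.

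The difficulty is that $\Dt$ is not closed under Minkowski sums, and that a compact family of Delzant polytopes may involve infinitely many normal fans, with no common refinement. However, a Minkowski combination of Delzant polytopes is Delzant when their fans form a \emph{chain} under refinement. We show that there are enough chains to push the entire space of convex bodies into $\Dt$, instantly and equivariantly.

\subsection{From polytopes to manifolds, and earlier work}

By Delzant's theorem \cite{De}, $\Dt$ parametrizes the isomorphism classes of symplectic toric $2n$-manifolds, and $\Dtt$ parametrizes their weak isomorphism classes \cite{KKP}. The resulting moduli spaces $\Mo$ and $\Mt$ were given a topology by Pelayo, Pires, Ratiu and Sabatini \cite{PPRS}, who proved path-connectedness for $n=2$. To describe them in general is a problem of Pelayo and V\~u Ng\d oc \cite[Problem 2.42]{PVN}. Their metric properties were studied in \cite{FO,FKM}.

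The closest work to ours, and to our knowledge the strongest so far, is that of Pelayo and Santos \cite{PS}. They prove that $\Dt$ and $\Dtt$ are path-connected and dense in the corresponding spaces of convex bodies, that $\DD(2)$ is simply connected, and that $\Dt$ is weakly contractible for a strictly finer CW topology. They leave open whether $\pi_1(\Dt)$ is trivial for $n\geq 3$ \cite[Section 3.4]{PS}. The idea of moving along Minkowski segments towards a common unimodular refinement is theirs.

Infinite-dimensional topology has long been applied to spaces of convex bodies; see Nadler--Quinn--Stavrakas \cite{NQS}, Antonyan--Jonard-P\'erez \cite{AJ} and Belegradek \cite{Be}, and also Sakai \cite{Sa} for spaces of subpolyhedra. Section~\ref{sec:homeo} follows the same general strategy. The comparison of convex bodies with ellipsoids in Section~\ref{sec:covariance} is a variant of the one in \cite{AJ}.

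\subsection{Main results}

\subsubsection{Contractibility of $\Dt$}
Theorem~\ref{thm:contractible} gives an explicit contraction of $\Dt$. It answers the question of Pelayo and Santos in every dimension, and it is also continuous for their CW topology. Theorem~\ref{thm:push} shows that $\Dt$ is homotopy dense in the space of convex bodies, equivariantly for $\AGL(n,\Z)$.

\subsubsection{Homeomorphism type of $\Dt$ and $\Dtt$}
The two homeomorphisms announced above are Theorem~\ref{thm:homeo}. Its proof also yields a homeomorphism of the space of convex bodies that carries the Delzant polytopes onto \emph{all} the full-dimensional polytopes (Corollary~\ref{coro:allpolytopes}).

\subsubsection{The dimensions in which $\Dtt$ is contractible}
Theorem~\ref{thm:flat} says that $\Dtt$ is simply connected for all $n$, and contractible exactly for $n\leq 4$. For $n\neq 4$ this follows from the above and known facts about $\FF(n)$. For $n=4$ we prove that $\FF(4)$ is contractible, which corrects a statement in the literature (Remark~\ref{rem:TW}). For $n\geq 5$ we do not compute the homotopy type of $\FF(n)$. That is a classical open problem, which contains the computation of $H^*(\GL(n,\Z);\Q)$.

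\subsection{Structure of the paper}
Section~\ref{sec:basic} collects the convex geometry that we need. Sections~\ref{sec:homotopy} and~\ref{sec:homeo} find the homotopy type and the homeomorphism type of the two spaces, and Section~\ref{sec:flat} deals with $\FF(n)$. No symplectic geometry is used until Section~\ref{sec:symplectic}, where the results are restated for manifolds.

\section{Delzant polytopes: Minkowski combinations and symmetry}
\label{sec:basic}

\subsection{Convex bodies and normal fans}

We use the notation of \cite{PS} and refer to \cite{Sch,CLS} for background. Let $\CC(n)$ be the space of non-empty compact convex subsets of $\R^n$ with the Hausdorff distance $\delta^H$, and let $\CC_p(n)$ be the subspace of those with non-empty interior. The latter is separable and locally compact, and the volume of the symmetric difference defines the same topology on it \cite[Section 3.1]{PS}.

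We identify $K\in\CC(n)$ with its support function ${\rm h}_K(\alpha)=\max_{x\in K}\langle\alpha,x\rangle$. Minkowski combinations then become linear combinations, and $\delta^H$ becomes the supremum distance on the unit sphere. Convexity of a set of bodies is meant in this sense.

A polytope is \emph{rational} if its edges have rational directions. Rational polytopes form a dense subset $\PP_\Q(n)$ of $\CC(n)$ and have countably many normal fans. The normal fan $\NN(P+Q)$ is the coarsest common refinement of $\NN(P)$ and $\NN(Q)$. This gives the following lemma, which for two polytopes is the basic tool of \cite[Section 3.2]{PS}.

\begin{lemma}
\label{lemma:chain}
Let $P_1,\dots,P_r$ be polytopes such that $\NN(P_r)$ refines every $\NN(P_i)$. If $a_1,\dots,a_r\geq 0$ and $a_r>0$, then $\sum a_iP_i$ has normal fan $\NN(P_r)$. In particular, a non-zero Minkowski combination of Delzant polytopes whose fans are totally ordered by refinement is Delzant.
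\end{lemma}

For a complete pointed fan $\Sigma$, let ${\rm L}(\Sigma)$ be the finite-dimensional vector space of functions that are linear on each cone of $\Sigma$. A body $K$ lies in ${\rm L}(\Sigma)$ if and only if it is a polytope and $\Sigma$ refines $\NN(K)$. The polytopes whose normal fan is exactly $\Sigma$ form an open subset of ${\rm L}(\Sigma)$.

\subsection{Desingularization in the presence of a finite group}

In this subsection $G$ is a finite subgroup of $\GL(n,\Z)$. The next lemma is a form of equivariant resolution of toric singularities, which goes back to Brylinski; see \cite{CHS}. We include the short proof. It uses that stellar subdivisions preserve the property of being a normal fan \cite[Section 11.1]{CLS}.

\begin{lemma}
\label{lemma:resolution}
For every rational polytope $P$ there is a $G$-invariant Delzant polytope whose normal fan refines $\NN(P)$.
\end{lemma}

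\begin{proof}
Replacing $P$ by $\sum_{g\in G} g(P+[0,1]^n)$, we may assume that it is full-dimensional and $G$-invariant. Let $\Sigma$ be the barycentric subdivision of $\NN(P)$, the barycenter of a cone being the sum of its primitive generators. It is an iterated stellar subdivision, hence polytopal. It is also rational, simplicial and $G$-invariant, and
\begin{equation}
\label{eq:star}
\text{no cone contains two different rays from the same $G$-orbit,}
\end{equation}
because the rays of a cone of $\Sigma$ come from cones of $\NN(P)$ of different dimensions.

Suppose that a fan $\Sigma$ has all these properties and is not unimodular. Let $m>1$ be the largest multiplicity of a maximal cone, that is, the largest absolute determinant of its primitive generators. Choose a cone attaining it, with generators $\alpha_i$, and a primitive lattice vector $\beta=\sum\lambda_i\alpha_i$ with $0\leq\lambda_i<1$. If a cone contains $g\beta$ and $g'\beta$, then it has $g\alpha_i$ and $g'\alpha_i$ among its generators whenever $\lambda_i>0$, so \eqref{eq:star} gives $g\beta=g'\beta$. Thus the stellar subdivisions at the different vectors of $G\beta$ modify disjoint sets of cones. Performing all of them gives a $G$-invariant fan which again has the above properties, since each of its cones contains at most one new ray.

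Each maximal cone that is subdivided is replaced by cones whose multiplicities are its own times the positive $\lambda_i$. So the number of cones of multiplicity $m$ decreases and no larger multiplicity appears. After finitely many steps we reach a $G$-invariant unimodular fan $\NN(Q)$, and $\sum_{g\in G}gQ$ is the desired polytope.
\end{proof}

\begin{corollary}
\label{coro:open}
Let $O\subset\CC_p(n)$ be non-empty, open, convex and $G$-invariant, and let $P_1,\dots,P_r$ be rational polytopes. Then $O$ contains a $G$-invariant Delzant polytope whose normal fan refines every $\NN(P_i)$.
\end{corollary}

\begin{proof}
Averaging a rational polytope of $O$ over $G$ gives a $G$-invariant rational polytope $P\in O$. Let $Q$ be given by Lemma~\ref{lemma:resolution} for $P+P_1+\dots+P_r$, and take $P+\varepsilon Q$ with $\varepsilon>0$ small.
\end{proof}

\begin{corollary}
\label{coro:tower}
There are $G$-invariant Delzant polytopes $Q_1,Q_2,\dots$ contained in the unit ball, with normal fans $\Sigma_1,\Sigma_2,\dots$, such that $\Sigma_{k+1}$ strictly refines $\Sigma_k$ and the normal fan of every rational polytope is refined by some $\Sigma_k$.
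\end{corollary}

\begin{proof}
Enumerate the normal fans of rational polytopes. By Lemma~\ref{lemma:resolution}, choose $Q_k$ so that $\Sigma_k$ refines the $k$-th of them, refines $\Sigma_{k-1}$, and has a ray that is not in $\Sigma_{k-1}$. The last condition can be met because $n\geq 2$. Then rescale $Q_k$.
\end{proof}

\subsection{The covariance form}
\label{sec:covariance}

Let $\QQ(n)$ be the cone of positive definite quadratic forms on $(\R^n)^*$. The group $\GL(n,\Z)$ acts properly on it, with quotient $\FF(n)$. For $K\in\CC_p(n)$ with centroid ${\rm c}(K)$, put
\[
q_K(\alpha):=\frac1{\Vol(K)}\int_K\langle\alpha,x-{\rm c}(K)\rangle^2\,{\rm d}x .
\]
The map $K\mapsto q_K\in \QQ(n)$ is continuous, translation invariant and $\GL(n,\R)$-equivariant. Hence $\GL(n,\Z)$ acts properly on
\[
\CC_0:=\big\{K\in\CC_p(n)\,\big|\,{\rm c}(K)=0\big\}\cong\CC_p(n)/\R^n .
\]
In particular $\widetilde{\CC_p(n)}:=\CC_p(n)/\AGL(n,\Z)$ and its subspace $\Dtt$ are separable and metrizable.

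\begin{lemma}
\label{lemma:covariance}
The map $K\mapsto q_K$ induces a homotopy equivalence $\widetilde{\CC_p(n)}\to\FF(n)$.
\end{lemma}

\begin{proof}
The ellipsoid $E_q$ with support function $\sqrt{(n+2)q}$ has covariance form $q$, so $q\mapsto E_q$ is an equivariant section. The homotopy $(1-t)K+t\,(E_{q_K}+{\rm c}(K))$ commutes with affine transformations, so it descends to $\widetilde{\CC_p(n)}$.
\end{proof}

\section{Homotopy type of the spaces of Delzant polytopes}
\label{sec:homotopy}

\subsection{An explicit contraction of $\Dt$}

Take $Q_k$ and $\Sigma_k$ as in Corollary~\ref{coro:tower}, for the trivial group. The sets $\KK_k:=\CC(n)\cap{\rm L}(\Sigma_k)$ are closed in $\CC(n)$, they increase with $k$, and their union is $\PP_\Q(n)$. The \emph{CW topology} of \cite[Section 3.5]{PS} is the weak topology with respect to the closures of the normal equivalence classes. On $\PP_\Q(n)$ this is the weak topology with respect to the $\KK_k$, and $\Dt$ inherits it as a subspace.

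\begin{theorem}
\label{thm:contractible}
$\Dt$ is contractible, both in the metric topology and in the CW topology.
\end{theorem}

\begin{proof}
For $P\in\CC(n)$ define
\[
R(P):=Q_1+\sum_{j\geq 2}2^{-j}\min\big\{1,\delta^H(P,\KK_{j-1})\big\}\,Q_j .
\]
The series converges uniformly, so $R$ is continuous for $\delta^H$. Let $P$ be rational and let $k$ be the least index with $P\in\KK_k$. The coefficient of $Q_j$ is then positive for $j\leq k$ and zero for $j>k$. By Lemma~\ref{lemma:chain}, $R(P)$ has normal fan $\Sigma_k$, which refines both $\NN(P)$ and $\NN(Q_1)$. Hence
\[
F(P,t):=\begin{cases}(1-2t)P+2t\,R(P), & t\leq 1/2,\\ (2-2t)R(P)+(2t-1)Q_1, & t\geq 1/2,\end{cases}
\]
has normal fan $\Sigma_k$ for $0<t<1$, and $F$ contracts $\Dt$ to $Q_1$. Moreover $F$ maps each $\KK_k\times[0,1]$ continuously to $\KK_k$. As $[0,1]$ is compact, $F$ is continuous on $\PP_\Q(n)\times[0,1]$ for the CW topology too.
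\end{proof}

From now on we only use the metric topology.

\subsection{Pushing all convex bodies into $\Dt$}

No chain of fans is invariant under $\GL(n,\Z)$, so the contraction above says nothing about $\Dtt$. We replace the single chain by a family of chains, indexed by the flags in the nerve of a cover.

\begin{theorem}
\label{thm:push}
There is an $\AGL(n,\Z)$-equivariant homotopy $H\colon\CC_p(n)\times[0,1]\to\CC_p(n)$ such that $H(K,0)=K$ and $H(K,t)\in\Dt$ for every $K$ and every $t>0$.
\end{theorem}

\begin{proof}
Let $\Gamma=\GL(n,\Z)$ and $Y=\CC_0\times(0,1]$. For $y=(K,t)\in Y$ put
\[
O(y):=\big\{L\in\CC_p(n)\,\big|\ |{\rm h}_L(\alpha)-{\rm h}_K(\alpha)|<t\,{\rm h}_K(\alpha)\text{ for all }\alpha\neq 0\big\}.
\]
This set is convex and contains $K$, and $O(\gamma y)=\gamma O(y)$ for $\gamma\in\Gamma$. The condition $L\in O(y)$ is open in the pair $(y,L)$. So $O(A):=\bigcap_{y\in A}O(y)$ is open and convex for every non-empty compact $A\subset Y$.

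It suffices to find a continuous $\Gamma$-equivariant map $H_0\colon Y\to\Dt$ with $H_0(y)\in O(y)$. Indeed, we then set $H(K,t)={\rm c}(K)+H_0(K-{\rm c}(K),t)$ for $t>0$ and $H(K,0)=K$. Continuity at $t=0$ follows from $\delta^H(H_0(K,t),K)\leq t\,\|{\rm h}_K\|_\infty$.

\smallskip
\emph{A partition of unity.} Every $(K,t)\in Y$ has a compact neighborhood $A$ with $K\in O(A)$, and $Y/\Gamma$ is locally compact and $\sigma$-compact. So there are non-zero, compactly supported continuous functions $\chi_i\geq 0$ on $Y$, for $i\in\N$, such that each $O(\supp\chi_i)$ is non-empty, the images of the sets $\{\chi_i>0\}$ cover $Y/\Gamma$, and the images of the supports form a locally finite family.

Let $V=\Gamma\times\N$, with the free action of $\Gamma$ on the first factor. Since $\Gamma$ acts properly on $Y$, the functions $y\mapsto\chi_i(\gamma^{-1}y)$, for $(\gamma,i)\in V$, have locally finite supports. Dividing by their sum we get a locally finite partition of unity $(\phi_v)_{v\in V}$ with $\phi_{\gamma v}(\gamma y)=\phi_v(y)$ and $O(\supp\phi_v)\neq\emptyset$.

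\smallskip
\emph{One polytope for each simplex.} Call a non-empty finite set $\sigma\subset V$ a \emph{simplex} if $A_\sigma:=\bigcap_{v\in\sigma}\supp\phi_v$ is non-empty. Its stabilizer $\Gamma_\sigma$ is finite, because $\Gamma$ acts freely on $V$. The set $O(A_\sigma)$ is open, convex and $\Gamma_\sigma$-invariant, and it is non-empty because it contains $O(\supp\phi_v)$ for $v\in\sigma$. By induction on $|\sigma|$ we choose Delzant polytopes $P_\sigma\in O(A_\sigma)$ such that
\[
P_{\gamma\sigma}=\gamma P_\sigma\quad\text{and}\quad \NN(P_\sigma)\text{ refines }\NN(P_\tau)\text{ whenever }\emptyset\neq\tau\subset\sigma .
\]
For one $\sigma$ in each orbit, Corollary~\ref{coro:open} provides a $\Gamma_\sigma$-invariant $P_\sigma$ with the second property. The first property then defines the polytopes on the rest of the orbit without ambiguity.

\smallskip
\emph{The map.} Put
\[
\lambda_\sigma(y):=|\sigma|\,\max\Big\{0,\ \min_{v\in\sigma}\phi_v(y)-\max_{v\notin\sigma}\phi_v(y)\Big\},
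\qquad
H_0(y):=\sum_\sigma\lambda_\sigma(y)P_\sigma .
\]
The sum is locally finite and the $\lambda_\sigma$ are continuous, so $H_0$ is continuous, and it is equivariant. Fix $y$, let $a_1>\dots>a_r$ be the positive values among the $\phi_v(y)$, and let $a_{r+1}=0$. The simplices with $\lambda_\sigma(y)>0$ are the sets $\sigma_j=\{v\mid\phi_v(y)\geq a_j\}$ for $1\leq j\leq r$. They form a chain, so $H_0(y)$ is Delzant by Lemma~\ref{lemma:chain}. Finally,
\[
\sum_j\lambda_{\sigma_j}(y)=\sum_j|\sigma_j|(a_j-a_{j+1})=\sum_v\phi_v(y)=1,
\]
and $P_{\sigma_j}\in O(y)$ because $y\in A_{\sigma_j}$. Hence $H_0(y)\in O(y)$.
\end{proof}

\begin{corollary}\
\label{coro:homotopytype}
\begin{itemize}
\item[(1)] The inclusion $\Dt\subset\CC_p(n)$ is an $\AGL(n,\Z)$-equivariant homotopy equivalence.
\item[(2)] For every finite subgroup $G\subset\AGL(n,\Z)$, the space of $G$-invariant Delzant polytopes is contractible.
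\item[(3)] The map $P\mapsto q_P$ induces a homotopy equivalence $\Dtt\to\FF(n)$.
\end{itemize}
\end{corollary}

\begin{proof}
The homotopy $H$ preserves $\Dt$, so $H(\cdot,1)$ is an equivariant homotopy inverse of the inclusion. Part (2) follows because the $G$-invariant bodies form a non-empty convex subset of $\CC_p(n)$. Part (3) follows from (1) and Lemma~\ref{lemma:covariance}.
\end{proof}

\section{Homeomorphism type of the spaces of Delzant polytopes}
\label{sec:homeo}

\subsection{Tools from infinite-dimensional topology}

All spaces in this section are separable and metrizable. A \emph{Hilbert cube manifold}, respectively an \emph{$\lf$-manifold}, is a space locally homeomorphic to open subsets of $\mathbb I^\infty=[0,1]^{\N}$, respectively of $\lf$. A closed subset $A$ of a space $M$ is a \emph{$Z$-set} if every map $\mathbb I^\infty\to M$ is a uniform limit of maps that miss $A$.

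\begin{definition}
A subset of a Hilbert cube manifold $M$ is an \emph{fd-cap set} if it is the union of an increasing sequence of finite-dimensional compact $Z$-sets $M_k$ with the following property. For every finite-dimensional compact $A\subset M$, every $m\in\N$ and every $\varepsilon>0$, there are a $k$ and an embedding $A\to M_k$ that is the identity on $A\cap M_m$ and moves points less than $\varepsilon$.
\end{definition}

\begin{theorem}[Antonyan \cite{An}, Toru\'nczyk \cite{To}]\
\label{thm:AT}
\begin{itemize}
\item[(1)] If a finite group $G$ acts by linear isometries on a normed space and $X$ is a non-empty invariant convex subset, then $X/G$ is an absolute retract.
\item[(2)] A locally compact absolute neighborhood retract $M$ is a Hilbert cube manifold if any two maps $\mathbb I^\infty\to M$ can be uniformly approximated by maps with disjoint images.
\end{itemize}
\end{theorem}

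Part (1) is a special case of Antonyan's theorem that the orbit space of an equivariant absolute retract is an absolute retract. Here $X$ is an equivariant absolute retract by Dugundji's extension theorem and averaging.

\begin{theorem}[Chapman \cite{Ch}]
\label{thm:chapman}
Let $M$ be a Hilbert cube manifold.
\begin{itemize}
\item[(1)] The union of an fd-cap set of $M$ with countably many finite-dimensional compact $Z$-sets is an fd-cap set.
\item[(2)] Every fd-cap set of $M$ is an $\lf$-manifold, and any two of them are related by a homeomorphism of $M$.
\item[(3)] The product of $\lf$ with a countable locally finite polyhedron is an $\lf$-manifold.
\item[(4)] Homotopy equivalent $\lf$-manifolds are homeomorphic.
\end{itemize}
\end{theorem}

\subsection{Quotients by finite groups}

Let $G\subset\GL(n,\Z)$ be finite and fix a $G$-invariant inner product on $\R^n$, with unit ball $B$. The Steiner point of a body is continuous, Minkowski linear, and equivariant under isometries \cite{Sch}. Hence the set $X$ of bodies in $\CC_p(n)$ with Steiner point $0$ is closed, convex and $G$-invariant. Moreover $\CC_p(n)\cong X\times\R^n$, and $X\cong\CC_p(n)/\R^n$ equivariantly.

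We regard $X$ as a convex subset of the Hilbert space $L^2(\S^{n-1})$ via support functions. This does not change its topology \cite{Vi}. The group $G$ acts by linear isometries, and we give $X/G$ the quotient metric.

\begin{proposition}
\label{prop:cap}
$X/G$ is a Hilbert cube manifold, and $(X\cap\Dt)/G$ is an fd-cap set in it. Every compact subset of $X/G$ consisting of classes of polytopes is a $Z$-set.
\end{proposition}

\begin{proof}
Take $Q_k$ and $\Sigma_k$ as in Corollary~\ref{coro:tower}. The Steiner point of $Q_k$ is fixed by $G$, so after a translation we may assume that $Q_k\in X$. Let $\mathcal T\subset X\cap\Dt$ be the set of polytopes in $X$ whose normal fan is one of the $\Sigma_k$. It is $G$-invariant and, by Lemma~\ref{lemma:chain}, closed under non-zero Minkowski combinations. It is dense in $X$, since $P+\varepsilon Q_k\in\mathcal T$ for every rational $P\in X$, every $\varepsilon>0$ and all large $k$.

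Choose finite $G$-invariant sets $S_1\subset S_2\subset\dots\subset\mathcal T$ with dense union and with $Q_k\in S_k$. Put
\[
M_k:=\Big\{\sum_{P\in S_k}a_PP\ \Big|\ a_P\geq 0,\ \ \tfrac1k\leq\sum a_P\leq k\Big\}\subset\mathcal T .
\]
These sets are increasing, compact, convex and $G$-invariant, and each lies in some ${\rm L}(\Sigma_l)$. As ${\rm L}(\Sigma_l)/G$ is a finite-dimensional polyhedron, $M_k/G$ is finite-dimensional. The nearest point map $X\to M_k$ is continuous and equivariant, so it induces a retraction $r_k\colon X/G\to M_k/G$. By density and Dini's theorem, $r_k$ converges to the identity uniformly on compact sets.

The maps $K\mapsto K+\varepsilon B$ also descend to $X/G$ and converge uniformly to the identity as $\varepsilon\to0$. Their images contain no polytope, since $n\geq 2$. This proves the claim on $Z$-sets. Since the images of the $r_k$ consist of polytopes, it also shows, by Theorem~\ref{thm:AT}, that the locally compact space $X/G$ is a Hilbert cube manifold.

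Next we check that $\bigcup_k M_k/G$ is an fd-cap set. Let $A\subset X/G$ be compact and finite-dimensional, let $m$ and $\varepsilon$ be given, and put $A_0=A\cap(M_m/G)$. Choose an embedding $e\colon A\to[0,1]^{N-1}$ and a continuous $\rho\colon A\to[0,1]$ with zero set $A_0$. The map $\phi:=\rho\cdot(1,e)\colon A\to[0,1]^N$ vanishes exactly on $A_0$ and is injective on $A\setminus A_0$. Choose $k\geq m$ such that $r_k$ moves the points of $A$ less than $\varepsilon/2$, and $l\geq k$ with $M_k\subset{\rm L}(\Sigma_l)$. For $0<\eta\leq 1$ define
\[
f\colon A\longrightarrow M_{l+N}/G,\qquad f(a):=r_k(a)+\eta\sum_{j=1}^N\phi_j(a)\,Q_{l+j}.
\]
This makes sense in $X/G$ because the $Q_{l+j}$ are $G$-invariant. The map $f$ is the identity on $A_0$, and it moves points less than $\varepsilon$ if $\eta$ is small.

Since $Q_{j}\in{\rm L}(\Sigma_j)\setminus{\rm L}(\Sigma_{j-1})$, the polytopes $Q_{l+1},\dots,Q_{l+N}$ are linearly independent modulo the $G$-invariant subspace ${\rm L}(\Sigma_l)$. Thus $f(a)=f(a')$ implies $\phi(a)=\phi(a')$. Then either $a=a'$, or both points lie in $A_0$, where $f$ is the identity. So $f$ is an embedding.

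Finally, $X\cap\Dt$ is the union of countably many normal equivalence classes, each of them open in a finite-dimensional vector space. Hence it is a countable union of compact sets, each contained in some ${\rm L}(\Sigma_l)$. Their images in $X/G$ are finite-dimensional compact $Z$-sets, and Theorem~\ref{thm:chapman}(1) completes the proof.
\end{proof}

\subsection{The spaces $\Dt$ and $\Dtt$}

\begin{theorem}
\label{thm:homeo}
For every $n\geq 2$:
\begin{itemize}
\item[(1)] $\Dt$ is homeomorphic to $\lf$. In particular it is an absolute retract and it is locally contractible.
\item[(2)] $\Dtt$ is homeomorphic to $\FF(n)\times\lf$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:cap} for the trivial group and Theorem~\ref{thm:chapman}(2), the space $\Dt\cong(X\cap\Dt)\times\R^n$ is an $\lf$-manifold. It is contractible, so (1) follows from Theorem~\ref{thm:chapman}(4).

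For (2), recall that $\GL(n,\Z)$ acts properly on $\CC_p(n)/\R^n$. So every point has a finite stabilizer $G$ and a $G$-invariant open neighborhood $U$ with $\gamma U\cap U=\emptyset$ for $\gamma\notin G$. Then $U/G$ is an open subset of both $\widetilde{\CC_p(n)}$ and $X/G$, and the Delzant polytopes correspond under this identification. By Proposition~\ref{prop:cap} and Theorem~\ref{thm:chapman}(2), $\Dtt$ is an $\lf$-manifold. The orbifold $\FF(n)$ is triangulable, so $\FF(n)\times\lf$ is an $\lf$-manifold as well. The two are homotopy equivalent by Corollary~\ref{coro:homotopytype}(3), hence homeomorphic.
\end{proof}

\begin{corollary}
\label{coro:allpolytopes}
There is a homeomorphism of $\CC_p(n)$ onto itself that maps $\Dt$ onto the set of all full-dimensional polytopes.
\end{corollary}

\begin{proof}
The $m$-tuples that are vertex sets of full-dimensional polytopes form an open subset of $(\R^n)^m$, on which the convex hull map is continuous and locally injective. So the polytopes in $X$ form a countable union of finite-dimensional compact sets. By Proposition~\ref{prop:cap} for the trivial group and Theorem~\ref{thm:chapman}(1), they are an fd-cap set in $X$. Apply Theorem~\ref{thm:chapman}(2) and take the product with the identity of $\R^n$.
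\end{proof}

\section{Flat tori, and the dimensions in which $\Dtt$ is contractible}
\label{sec:flat}

The goal of this section is the following.

\begin{theorem}
\label{thm:flat}
The spaces $\FF(n)$ and $\Dtt$ are simply connected and have the rational cohomology of $\GL(n,\Z)$. They are contractible if and only if $n\leq 4$.
\end{theorem}

\subsection{The cases $n\neq 4$}

By Corollary~\ref{coro:homotopytype} it is enough to consider $\FF(n)$. The statement on cohomology holds because $\GL(n,\Z)$ acts properly on the contractible manifold $\QQ(n)$.

Armstrong's theorem \cite{Ar} says that the orbit space of a proper action of a discrete group on a simply connected manifold is simply connected if the group is generated by elements that have fixed points. Since $\GL(n,\Z)$ is generated by elements of finite order, $\FF(n)$ is simply connected. This was observed by Tuschmann and Wiemeler \cite{TW}.

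The space $\FF(2)$ is the product of a ray with a hyperbolic triangle having one ideal vertex, and $\FF(3)$ is contractible by work of Soul\'e \cite{So}. For every $n\geq 5$ the Borel class in $H^5(\GL(n,\Z);\R)$ is non-zero, so $\FF(n)$ is not contractible. This is the case $g=5$ of Brown's \cite[Theorem 1.1(i)]{Br}, a statement that also appears in work of Franke, as explained there.

It remains to show that $\FF(4)$ is contractible.

\subsection{Mirrored cells and mirrored graphs}

Let a group $\Gamma$ act on a locally finite polytopal complex by cellwise affine maps, with finite stabilizers and finitely many orbits of cells. Adding the orbit of a cell $c$ to an invariant subcomplex that contains $\partial c$ changes the orbit space by attaching the cone $c/\Gamma_c$ along its base $\partial c/\Gamma_c$. We call $c$ \emph{mirrored} if some element of its stabilizer $\Gamma_c$ acts on the affine span of $c$ as a reflection in a hyperplane. The following fact is standard.

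\begin{lemma}
\label{lemma:mirror}
Adding the orbit of a mirrored cell does not change the homotopy type of the orbit space. In particular, the orbit space is contractible if all cells of dimension at least two are mirrored, and the orbits of vertices and of non-mirrored edges form a tree.
\end{lemma}

\begin{proof}
We must show that $\partial c/\Gamma_c$ is contractible. It is the quotient of a sphere $S$ by a finite orthogonal group $G$ that contains a reflection. Let $R$ be the normal subgroup generated by the reflections of $G$, and let $C$ be a closed chamber of $R$. Then $G=R\rtimes G_C$ and $S/G=(S\cap C)/G_C$. Averaging gives a unit vector $u$ in the interior of $C$ that is fixed by $G_C$. As $-u\notin C$, the shortest arcs to $u$ contract $S\cap C$ equivariantly.
\end{proof}

We identify a graph with its set of edges and write $\overline H$ for the complement of $H$. A graph is \emph{mirrored} if some involution of its vertices exchanges two of its edges and fixes each of the other edges.

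\begin{lemma}
\label{lemma:graphs}
The following graphs are mirrored.
\begin{itemize}
\item[(1)] All graphs on four vertices with two, three or four edges.
\item[(2)] All graphs on five vertices with two, three or four edges, except possibly the path with four edges.
\item[(3)] The complement in $K_5$ of a square with a pendant edge.
\end{itemize}
\end{lemma}

\begin{proof}
Up to isomorphism these are the graphs $\{13,24\}\cup T$ with $T$ equal to $\emptyset$, $\{12\}$ or $\{12,34\}$, and the graphs $\{12,13\}\cup T$ with $T$ equal to one of
\[
\emptyset,\ \{23\},\ \{14\},\ \{45\},\ \{23,14\},\ \{23,45\},\ \{14,15\},\ \{14,45\},\ \{23,14,45\}.
\]
Use the involution $(1\,2)(3\,4)$ for the first family and $(2\,3)$ for the second.
\end{proof}

\subsection{The well-rounded retract in dimension four}

Let $\Gamma=\GL(4,\Z)$. Let $W$ be the set of positive definite forms on $\R^4$ whose minimum on $\Z^4\setminus\{0\}$ is $1$ and whose minimal vectors span $\R^4$. By a theorem of Ash \cite{As}, $W/\Gamma$ is a deformation retract of $\FF(4)$. The space $W$ is a locally finite polytopal complex. The forms with a given set $\pm S$ of minimal vectors are the relative interior of a polytope $c(S)$. Its faces are the cells $c(S')$ with $\pm S'\supset\pm S$, and it is parallel to the vector space
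\[
N(S):=\big\{\text{quadratic forms vanishing on } S\big\}.
\]

Identify $\Z^4$ with $\{x\in\Z^5\mid\sum x_i=0\}$. For a connected graph $H$ on the vertices $1,\dots,5$, let $S_H=\{{\rm e}_i-{\rm e}_j\mid ij\in H\}$. The ten values $q({\rm e}_i-{\rm e}_j)$ are linear coordinates on the space of quadratic forms. So $N(S_H)=\R^{\overline H}$, and the automorphisms of $H$ act on it by permuting coordinates. In particular, \emph{if the graph $\overline H$ is mirrored then so is the cell $c(S_H)$.}

We use the classical list of the eighteen orbits of cells, in the following form.

\begin{theorem}[Voronoi, \v Stogrin \cite{St}; see also {\cite{LS} and \cite[Chapter 9]{Ma}}]
\label{thm:cells}
Every cell of $W$ is $\Gamma$-equivalent to one of the following:
\begin{itemize}
\item[(a)] the cell $c(S_H)$, of dimension $10-|H|$, for a connected graph $H$ on five vertices;
\item[(b)] the vertex given by the root lattice $D_4$;
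\item[(c)] the edge $c(S)$, where $S\subset A_2\otimes A_2\cong\Z^4$ consists of the tensor products of two roots of $A_2$.
\end{itemize}
The edge for which $H$ is $K_5$ minus an edge joins the vertex $c(S_{K_5})$ to a vertex of type $D_4$.
\end{theorem}

Five orbits need a name. A \emph{house cell} has dimension four and $H$ is a pentagon with a chord, so that $\overline H$ is the path with four edges. The five-dimensional cells are \emph{triangle}, \emph{square} or \emph{pentagon cells}, according to the unique cycle of $H$. The six-dimensional ones are \emph{tree cells}. The minimal linear dependences in $S_H$ are given by the cycles of $H$, so these types are distinct. Each type is a single orbit, because a spanning tree of $H$ gives a basis of $\Z^4$.

\begin{theorem}
\label{thm:four}
$W/\Gamma$, and hence $\FF(4)$, is contractible.
\end{theorem}

\begin{proof}
We filter $W$ by invariant subcomplexes $W_1\subset\dots\subset W_5=W$ and put $Z_i=W_i/\Gamma$. The subcomplex $W_1$ consists of the cells of dimension at most four other than the house cells. To get $W_2$ we add the house and pentagon cells. To get $W_3$, $W_4$ and $W_5$ we add in turn the square, triangle and tree cells.

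\smallskip
\emph{Step 1: $Z_1$ is contractible.} For the edge (c), the line $N(S)$ is spanned by the determinant of $2\times 2$ matrices. It is negated by $s\otimes 1$, where $s$ is a reflection of $A_2$, so this edge is mirrored. The remaining orbit of edges joins the two orbits of vertices. The cells of $W_1$ of dimensions two, three and four are mirrored by Lemma~\ref{lemma:graphs}(2). Now apply Lemma~\ref{lemma:mirror}.

\smallskip
\emph{Step 2: $Z_2$ and $Z_3$ are contractible.} Let $c$ be a pentagon cell, with minimal vectors $\pm v_1,\dots,\pm v_5$ where $\sum v_i=0$. Its stabilizer is $\mathfrak S_5\times\{\pm1\}$. The only graph with six edges that contains a pentagon is the house, so every facet of $c$ is a house cell, with an extra minimal vector of the form $v_i+v_j$. Conversely, a house contains only one pentagon, so each house cell lies in exactly one pentagon cell. Therefore $Z_2$ is obtained from $Z_1$ by attaching the contractible space $c/\mathfrak S_5$ along $c^{(3)}/\mathfrak S_5$, where $c^{(3)}$ is the $3$-skeleton. We show that $c^{(3)}/\mathfrak S_5$ is contractible.

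By the description of its facets, $c$ is defined by $q(v_i)=1$ and $q(v_i+v_j)\geq1$. In the coordinates $y_{ij}=(q(v_i+v_j)-1)/2$, which $\mathfrak S_5$ permutes, this reads
\[
c=\Big\{y\in\R^{K_5}\ \Big|\ y_{ij}\geq0,\ \ \sum_{j\neq i}y_{ij}=1\text{ for every }i\Big\}.
\]
This is the fractional perfect matching polytope of $K_5$. Its vertices are supported on spanning disjoint unions of edges and odd cycles \cite[Chapter 7]{LP}. They form two orbits, with supports a pentagon and a triangle plus a disjoint edge.

The support $F$ of a face of dimension $d\geq1$ contains two different such graphs, so it is connected and not bipartite. Its incidence matrix then has rank five, and $|\overline F|=5-d$. Hence the direction space $N$ of $c$, modulo that of the face, is the permutation representation $\R^{\overline F}$.

Every involution in $\mathfrak S_5$ has a two-dimensional $(-1)$-eigenspace on $N=\ker(\R^{K_5}\to\R^5)$. The dimension is $3-1$ for a transposition and $4-2$ for a product of two. So the face is mirrored whenever the graph $\overline F$ is. For $d\in\{1,2,3\}$, Lemma~\ref{lemma:graphs}(2) leaves only one orbit of faces, for which $F$ is a house. This is an orbit of edges joining the two orbits of vertices. By Lemma~\ref{lemma:mirror}, $c^{(3)}/\mathfrak S_5$ is contractible, and hence so is $Z_2$.

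Square cells are mirrored by Lemma~\ref{lemma:graphs}(3), so $Z_3$ is contractible too.

\smallskip
\emph{Step 3: the boundary of a tree cell.} Now let $c$ be the tree cell of a basis $u_1,\dots,u_4$. Its stabilizer $G$ is the group of signed permutations of the basis. We use as coordinates the off-diagonal Gram entries $x_{ij}$, so that $c\subset\R^{K_4}$ has the origin in its interior.

Twelve facets of $c$ are triangle cells, namely those with extra minimal vector $u_i\pm u_j$. They form one $G$-orbit, and each has in its relative interior the point with $x_{ij}=\mp\frac12$ and all other coordinates zero. Let $Y=c\cap W_3$, which is $\partial c$ minus these twelve open facets. We claim that $Y/G$ is contractible.

The complex $Y$ is an equivariant deformation retract of $\partial c$ minus the twelve points. Radial projection identifies the latter space with the boundary of the cube $[-1,1]^{K_4}$ minus the centers of its facets. So $Y$ is equivariantly homotopy equivalent to the $4$-skeleton of the cube. A face of the cube is given by a graph $F\subset K_4$ with a sign on each edge, and its direction space is $\R^{\overline F}$.

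If the face has dimension two, three or four, Lemma~\ref{lemma:graphs}(1) gives an involution $\pi\in\mathfrak S_4$ that acts as a reflection on $\R^{\overline F}$. Every involution in $\mathfrak S_4$ exchanges exactly two pairs of edges of $K_4$, so $\pi$ exchanges exactly one pair of edges of $F$. Changing the signs of some $u_i$, which replaces the face by one in its orbit, we may assume that these two edges are positive. Then $\pi$ preserves the face, which is therefore mirrored.

The vertices of the cube form three orbits $V_0,V_2,V_4$, according to the number of triangles of $K_4$ on which the product of the signs is negative. Every edge of the cube is equivalent to one with $x_{12}=x_{13}=x_{14}=1$, with $x_{34}$ free, and with $(x_{23},x_{24})$ equal to $(1,1)$, $(-1,-1)$ or $(1,-1)$. The first joins $V_0$ to $V_2$ and the second joins $V_2$ to $V_4$. The third is mirrored by $(u_1,u_2,u_3,u_4)\mapsto(u_2,u_1,u_3,-u_4)$. Lemma~\ref{lemma:mirror} proves the claim.

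\smallskip
\emph{Step 4: the boundary of a triangle cell.} Let $f$ be the facet of $c$ with extra minimal vector $u_1+u_2$. Its stabilizer in $\Gamma$ is $A\times B$. Here $A$ is the dihedral group of order $12$ that preserves $\{\pm u_1,\pm u_2,\pm(u_1+u_2)\}$, and $B$ is the group of signed permutations of $u_3,u_4$. Its stabilizer in $G$ is $A'\times B$, where $A'$ has order $4$ and is generated by $-1$ and the exchange of $u_1$ and $u_2$. We claim that
\begin{equation}
\label{eq:three}
\partial f/(A'\times B)\longrightarrow\partial f/(A\times B)
\end{equation}
is an isomorphism on integral homology.

The direction space of $f$ is $(\R^2\otimes\R^2)\oplus\R$, with coordinates $x_{13},x_{14},x_{23},x_{24}$ and $x_{34}$. The group $A\times B$ acts on the first summand by the tensor product, and on the second by a character of $B$. The kernel $B^+$ of that character has order $4$ and is generated by $-1$ and the exchange of $u_3$ and $u_4$. Thus $\partial f$ is equivariantly the suspension of $\S^3\subset\R^2\otimes\R^2$, and for $E\in\{A',A\}$ the space $\partial f/(E\times B)$ is the mapping cone of
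\begin{equation}
\label{eq:two}
\S^3/(E\times B^+)\longrightarrow\S^3/(E\times B).
\end{equation}

All four groups $E\times B^+$ and $E\times B$ preserve the orientation of $\S^3$, so the quotients are closed oriented $3$-manifolds. The groups $A',A,B^+,B$ are generated by reflections $s$, and $s\otimes1$ and $1\otimes s$ have fixed points on $\S^3$. By Armstrong's theorem the four quotients are simply connected, so they have the homology of $\S^3$. The four groups act with the same kernel $\{\pm(1,1)\}$, so each natural map between the quotients has degree equal to the corresponding index.

In particular \eqref{eq:two} has degree two. The reduced homology of $\partial f/(E\times B)$ is therefore a single $\Z/2$ in degree three, generated by the fundamental class of $\S^3/(E\times B)$. On it, \eqref{eq:three} is multiplication by $[A:A']=3$, which is an isomorphism.

\smallskip
\emph{Step 5: conclusion.} Consider the map of triples $(c/G,\partial c/G,Y/G)\to(Z_5,Z_4,Z_3)$. By excision, $H_*(c/G,\partial c/G)\to H_*(Z_5,Z_4)$ is an isomorphism. Also by excision, the map $H_*(\partial c/G,Y/G)\to H_*(Z_4,Z_3)$ is identified with
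\[
H_*\big(f/(A'\times B),\partial f/(A'\times B)\big)\longrightarrow H_*\big(f/(A\times B),\partial f/(A\times B)\big),
\]
which is an isomorphism by Step 4. The five lemma and Step 3 give
\[
H_*(Z_5,Z_3)\cong H_*(c/G,Y/G)=0 .
\]
As $Z_3$ is contractible, the polyhedron $Z_5=W/\Gamma$ is acyclic. It is simply connected because $\FF(4)$ is, so it is contractible.
\end{proof}

This completes the proof of Theorem~\ref{thm:flat}.

\begin{remark}
\label{rem:TW}
The space $\FF(4)$ has been reported to be non-contractible, on account of a rational class in degree three; see \cite{TW} and \cite[Remark 1.5]{Ga}. Such a class exists for $\SL(4,\Z)$ \cite{LS}, that is, for \emph{oriented} flat tori, but it does not come from $\GL(4,\Z)$. The vanishing of the rational cohomology of $\GL(4,\Z)$ in positive degrees is recorded in \cite[Figure 1]{Br} and \cite[Proposition 42]{Ho}. What Theorem~\ref{thm:four} adds is that the homology of the orbit space has no torsion either.
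\end{remark}

\section{Translation to symplectic toric manifolds}
\label{sec:symplectic}

\subsection{The moduli spaces}

A \emph{symplectic toric manifold} $(M,\omega,\T^n,\mu)$ is a compact connected symplectic $2n$-manifold with an effective Hamiltonian action of $\T^n$ and a momentum map $\mu\colon M\to\mathfrak t^*\cong\R^n$. An \emph{isomorphism} is an equivariant symplectomorphism that intertwines the momentum maps. A \emph{weak isomorphism} is a symplectomorphism that is equivariant up to an automorphism of $\T^n$. The corresponding sets of equivalence classes are $\Mo$ and $\Mt$. The map $M\mapsto\mu(M)$ induces bijections $\Mo\to\Dt$ and $\Mt\to\Dtt$ \cite{De,KKP}, and the topologies of \cite{PPRS,PS} are those that make them homeomorphisms.

The push-forward of the Liouville measure by $\mu$ is a constant multiple of Lebesgue measure on $\mu(M)$ \cite{DH}. Hence the covariance form of $\mu(M)$ is
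\[
q_M(\xi)=\frac{\int_M\langle\mu-\bar\mu,\xi\rangle^2\,\omega^n}{\int_M\omega^n},\qquad\xi\in\mathfrak t,
\]
where $\bar\mu$ is the mean value of $\mu$. Up to normalization this is the Futaki--Mabuchi form \cite{FM}. It defines a flat metric on the acting torus $\T^n$.

\subsection{Main Theorem on the topology of $\Mo$ and $\Mt$}

Corollary~\ref{coro:homotopytype} and Theorems~\ref{thm:homeo} and~\ref{thm:flat} now take the following form.

\begin{theorem}
\label{thm:main}
Let $n\geq 2$.
\begin{itemize}
\item[(i)] $\Mo$ is homeomorphic to $\lf$. In particular, it is contractible and locally contractible, and its topological type does not depend on $n$.
\item[(ii)] $\Mt$ is homeomorphic to $\FF(n)\times\lf$. The map $\Mt\to\FF(n)$ that sends $(M,\omega,\T^n,\mu)$ to the flat torus $(\T^n,q_M)$ is a homotopy equivalence.
\item[(iii)] $\Mt$ is simply connected, and $H^*(\Mt;\Q)\cong H^*(\GL(n,\Z);\Q)$.
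\item[(iv)] If $2n\leq 8$ then $\Mt$ is homeomorphic to $\lf$. If $2n\geq 10$ then $H^5(\Mt;\Q)\neq0$, so $\Mt$ is not contractible.
\end{itemize}
\end{theorem}

\begin{thebibliography}{99}

\bibitem{An} S. A. Antonyan, \emph{Retraction properties of an orbit space}, Math. USSR-Sb. \textbf{65} (1990), 305--321.

\bibitem{AJ} S. A. Antonyan and N. Jonard-P\'erez, \emph{Affine group acting on hyperspaces of compact convex subsets of $\R^n$}, Fund. Math. \textbf{223} (2013), 99--136.

\bibitem{Ar} M. A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem{As} A. Ash, \emph{Small-dimensional classifying spaces for arithmetic subgroups of general linear groups}, Duke Math. J. \textbf{51} (1984), 459--468.

\bibitem{Be} I. Belegradek, \emph{Hyperspaces of smooth convex bodies up to congruence}, arXiv:1705.01220.

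\bibitem{Br} F. Brown, \emph{Bordifications of the moduli spaces of tropical curves and abelian varieties, and unstable cohomology of $\GL_g(\Z)$ and $\SL_g(\Z)$}, arXiv:2309.12753.

\bibitem{Ch} T. A. Chapman, \emph{Dense sigma-compact subsets of infinite-dimensional manifolds}, Trans. Amer. Math. Soc. \textbf{154} (1971), 399--426.

\bibitem{CHS} J.-L. Colliot-Th\'el\`ene, D. Harari and A. N. Skorobogatov, \emph{Compactification \'equivariante d'un tore (d'apr\`es Brylinski et K\"unnemann)}, Expo. Math. \textbf{23} (2005), 161--170.

\bibitem{CLS} D. A. Cox, J. B. Little and H. K. Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{De} T. Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France \textbf{116} (1988), 315--339.

\bibitem{DH} J. J. Duistermaat and G. J. Heckman, \emph{On the variation in the cohomology of the symplectic form of the reduced phase space}, Invent. Math. \textbf{69} (1982), 259--268.

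\bibitem{FKM} H. Fujita, Y. Kitabeppu and A. Mitsuishi, \emph{Distance functions on convex bodies and symplectic toric manifolds}, arXiv:2003.02293.

\bibitem{FO} H. Fujita and K. Ohashi, \emph{A metric on the moduli space of bodies}, arXiv:1804.05161.

\bibitem{FM} A. Futaki and T. Mabuchi, \emph{Bilinear forms and extremal K\"ahler vector fields associated with K\"ahler classes}, Math. Ann. \textbf{301} (1995), 199--210.

\bibitem{Ga} K. Garc\'ia, \emph{Moduli spaces of flat Riemannian metrics on 3- and 4-dimensional closed manifolds}, arXiv:2211.00587.

\bibitem{Ho} I. Horozov, \emph{Euler characteristics of a family of congruence subgroups of $\GL_m(\Z)$}, arXiv:2603.13984.

\bibitem{KKP} Y. Karshon, L. Kessler and M. Pinsonnault, \emph{A compact symplectic four-manifold admits only finitely many inequivalent toric actions}, J. Symplectic Geom. \textbf{5} (2007), 139--166.

\bibitem{LS} R. Lee and R. H. Szczarba, \emph{On the torsion in $K_4(\Z)$ and $K_5(\Z)$}, Duke Math. J. \textbf{45} (1978), 101--129.

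\bibitem{LP} L. Lov\'asz and M. D. Plummer, \emph{Matching theory}, North-Holland, 1986.

\bibitem{Ma} J. Martinet, \emph{Perfect lattices in Euclidean spaces}, Grundlehren Math. Wiss. 327, Springer, 2003.

\bibitem{NQS} S. B. Nadler, J. Quinn and N. M. Stavrakas, \emph{Hyperspaces of compact convex sets}, Pacific J. Math. \textbf{83} (1979), 441--462.

\bibitem{PPRS} \'A. Pelayo, A. R. Pires, T. S. Ratiu and S. Sabatini, \emph{Moduli spaces of toric manifolds}, Geom. Dedicata \textbf{169} (2014), 323--341.

\bibitem{PS} \'A. Pelayo and F. Santos, \emph{Moduli spaces of Delzant polytopes and symplectic toric manifolds}, arXiv:2303.02369.

\bibitem{PVN} \'A. Pelayo and S. V\~u Ng\d oc, \emph{First steps in symplectic and spectral theory of integrable systems}, Discrete Contin. Dyn. Syst. \textbf{32} (2012), 3325--3377.

\bibitem{Sa} K. Sakai, \emph{On hyperspaces of polyhedra}, Proc. Amer. Math. Soc. \textbf{110} (1990), 1089--1097.

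\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, Cambridge Univ. Press, 1993.

\bibitem{So} C. Soul\'e, \emph{The cohomology of $\SL_3(\Z)$}, Topology \textbf{17} (1978), 1--22.

\bibitem{St} M. I. \v Stogrin, \emph{Locally quasi-densest lattice packings of spheres}, Dokl. Akad. Nauk SSSR \textbf{218} (1974), 62--65.

\bibitem{To} H. Toru\'nczyk, \emph{On CE-images of the Hilbert cube and characterization of $Q$-manifolds}, Fund. Math. \textbf{106} (1980), 31--40.

\bibitem{TW} W. Tuschmann and M. Wiemeler, \emph{On the topology of moduli spaces of non-negatively curved Riemannian metrics}, Math. Ann., doi:10.1007/s00208-021-02327-y; arXiv:1712.07052.

\bibitem{Vi} R. A. Vitale, \emph{$L_p$ metrics for compact, convex sets}, J. Approx. Theory \textbf{45} (1985), 280--287.

\end{thebibliography}

\end{document}
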